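\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Subcritical multitype BPRE with finite mean]{Subcritical multitype branching processes in random environment under a first moment assumption}
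\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a non-singular multitype branching process in an i.i.d.\ random environment whose annealed mean matrix is finite and primitive. We give a necessary and sufficient condition for the survival probability to be of the order of the expected population size. Without further moment assumptions, we prove a ratio limit theorem and Yaglom's theorem in all three subcritical regimes; the weakly subcritical regime requires a non-lattice condition. The Yaglom limit does not depend on the initial population. For one type of particles this answers a question of Bansaye.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

This paper deals with populations of particles of $p$ types whose reproduction laws are drawn anew in every generation. Two questions about a subcritical population go back to Kolmogorov and Yaglom. When is the survival probability comparable to the expected size? Does the size, given survival, have a limiting distribution? For a constant environment Joffe and Spitzer \cite{JS} answered both, assuming only that the mean matrix is finite and primitive. Our aim is to do the same for branching processes in random environment (BPRE's).

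We begin with notation, which mostly follows Vatutin and Wachtel \cite{VW}. Vectors and matrices are written in bold, and inequalities between them are understood entrywise. The vectors $\be_1,\ldots,\be_p$ form the standard basis, $\zero=(0,\ldots,0)$, $\one=(1,\ldots,1)$, and
\[
(\bx,\by):=\sum_i x^iy^i,\qquad |\bx|:=\sum_i|x^i|,\qquad \bx^{\by}:=\prod_i(x^i)^{y^i}.
\]
The \textit{environment} is a sequence $\bF_1,\bF_2,\ldots$ of independent copies of a random $p$-tuple $\bF=(F^1,\ldots,F^p)$ of probability generating functions on $[0,1]^p$. Given the environment, particles reproduce independently, and the offspring of a type $i$ particle of generation $n-1$ has generating function $F_n^i$. The vector $\bZ_n\in\mathbb Z_+^p$ counts the particles of generation $n$. We write $\PP_\bz$ for the annealed law of the process with $\bZ_0=\bz$. Set
\[
\bM:=\Big(\frac{\partial F^i}{\partial s^j}(\one)\Big)_{i,j=1}^p,\qquad
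\bM_n:=\Big(\frac{\partial F_n^i}{\partial s^j}(\one)\Big)_{i,j=1}^p,\qquad
\bL_n:=\bM_n\cdots\bM_1 .
\]
Our standing assumptions are positive regularity and non-singularity.

\begin{itemize}
\item \textbf{Condition A1}. The matrix $\bmm:=\E\bM$ is finite, and $\bmm^{n_0}$ has strictly positive entries for some $n_0\ge1$.
\item \textbf{Condition A2}. $\PP_{\be_i}(Z_n^j\ge2)>0$ for some $i,j,n$.
\end{itemize}

The matrix $\bM$ itself may have zero entries, rows or columns, and may even vanish. If A2 fails, a single ancestor never has more than $p$ descendants in a generation, so the survival probability is trivially of the order of the mean.

Let $\lambda$ be the Perron root of $\bmm$, and let $\bu\bmm=\lambda\bu$, $\bmm\bv=\lambda\bv$, $(\bu,\one)=(\bu,\bv)=1$. Put
\[
\lambda(\theta):=\lim_{n\to\infty}\big(\E\|\bL_n\|^\theta\big)^{1/n},\qquad
\Lambda(\theta):=\log\lambda(\theta),\qquad \theta\in(0,1].
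\]
Then $\lambda(1)=\lambda$ and $\lambda(\theta)^{n_0}\ge\E[(L_{n_0}^{1,1})^\theta]>0$. The function $\Lambda$ is finite and convex, so its slopes $\Lambda'(0+)\ge-\infty$ and $\Lambda'(1-)\le\infty$ at the two ends are well defined.

\begin{theorem}\label{T1}
Assume Conditions A1 and A2. There is a constant $c_*\in[0,1]$ such that, for every $\bz\in\mathbb Z_+^p$,
\[
\lim_{n\to\infty}\lambda^{-n}\,\PP_\bz(\bZ_n\ne\zero)=c_*(\bz,\bv).
\]
Moreover, $c_*>0$ if and only if
\begin{equation}\label{crit}
\Lambda'(1-)<0\qquad\text{and}\qquad
\E_{\be_i}\big[|\bZ_1|\log^+|\bZ_1|\big]<\infty,\quad i=1,\ldots,p .
\end{equation}
\end{theorem}

The second theorem concerns general subcritical processes. Let $S_n$ be the set of products of $n$ matrices from the support of $\bM$, let $S_n^+$ consist of those with strictly positive entries, and let $\varrho(\ba)$ be the Perron root of $\ba$.

\begin{itemize}
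\item \textbf{Condition A3}. $\Lambda'(0+)<0$.
\item \textbf{Condition A4}. There are no $b\in\mathbb R$ and $d>0$ such that $\log\varrho(\ba)\in nb+d\mathbb Z$ for all $n\ge1$ and all $\ba\in S_n^+$. (In particular, some $S_n^+$ is non-empty.)
\end{itemize}

If $\bL_n\ne0$ a.s.\ for all $n$, then $\Lambda'(0+)$ is the upper Lyapunov exponent, so A3 is the usual definition of subcriticality. Under A1 and A3 the function $\lambda(\cdot)$ has a unique point of minimum $\alpha\in(0,1]$, see Lemma~\ref{L:drift}. The case $\alpha=1$ comprises the strongly ($\Lambda'(1-)<0$) and intermediately ($\Lambda'(1-)=0$) subcritical processes, and $\alpha<1$ is the weakly subcritical case. Set
\[
\rho:=\lambda(\alpha),\qquad q_n:=\sum_{i=1}^pu^i\,\PP_{\be_i}(\bZ_n\ne\zero).
\]

\begin{theorem}\label{T2}
Assume Conditions A1--A3 and, if $\alpha<1$, also A4. Then
\begin{itemize}
\item[(a)] $q_{n+1}/q_n\to\rho$, and for every $\bz\ne\zero$ there is $\kappa(\bz)\in(0,\infty)$ such that
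\[
\PP_\bz(\bZ_n\ne\zero)\sim\kappa(\bz)\,q_n,\qquad n\to\infty;
\]
if $\alpha=1$, then $\kappa(\bz)=(\bz,\bv)$;
\item[(b)] for every $\bz\neq\zero$ and $\bs\in[0,1]^p$,
\[
\lim_{n\to\infty}\E_\bz\big[\bs^{\bZ_n}\,\big|\,\bZ_n\ne\zero\big]=\Phi(\bs),
\]
where $\Phi$ does not depend on $\bz$ and is the generating function of a proper distribution on $\mathbb Z_+^p\setminus\{\zero\}$;
\item[(c)] $\Phi$ is the only probability generating function satisfying $\Phi(\zero)=0$ and
\[
\E\,\Phi(\bF(\bs))=\rho\,\Phi(\bs)+1-\rho .
\]
The function $t\mapsto1-\Phi((1-t)\one)$ varies regularly at zero with index $\alpha$, and the limiting distribution has finite mean if and only if \eqref{crit} holds.
\end{itemize}
\end{theorem}

Vatutin and Wachtel \cite{VW} proved that $\PP_{\be_i}(\bZ_n\ne\zero)\sim c^i\lambda^n$ with $c^i>0$, and that the limit in (b) exists for $\bz=\be_i$. Besides $\Lambda'(1)<0$, $\bM\ne0$ a.s.\ and $\E\|\bM\|^{1+\eps}<\infty$, they assumed that the support of $\bM$ is strongly irreducible (their Condition H2), that the ratios of the entries of $\bM$ are uniformly bounded (H3), and that $\E[\|\bM\||\log T|^{1+\eps}]<\infty$ (H4). Here $T\|\bM\|^2$ is the sum of the norms of the Hessians of $F^1,\ldots,F^p$ at $\one$. Under these hypotheses and one more, Vatutin and Dyakonova \cite{VD1} identified the constants and showed that the limit does not depend on $\bz$. The hypotheses of \cite{VW} imply A1, A2 and \eqref{crit}. For $p\ge2$, H2 and H3 also imply A4, which cannot simply be omitted when $\alpha<1$. These statements are checked in Section~\ref{S:cond}.

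For intermediately and weakly subcritical multitype processes, Vatutin and Dyakonova \cite{VD2} and Peign\'e and Pham \cite{PPh} found the orders $\rho^nn^{-1/2}$ and $\rho^nn^{-3/2}$ of the survival probability, under H3 and further assumptions. The case of a common eigenvector of the mean matrices was studied in \cite{D,VD3}. We know of no earlier Yaglom theorem in these two regimes for general mean matrices. Theorem~\ref{T2} does not identify the subexponential factor $\rho^{-n}q_n$. In our generality this factor depends on the tails of the offspring laws, even in a constant environment.

For $p=1$, \eqref{crit} is the familiar condition from \cite{GL,GKV} and \cite[Chapter~2]{KV}, and we claim no novelty for Theorem~\ref{T1} in that case. One-type Yaglom theorems were proved under additional moment conditions in \cite{GKV,ABKV1,ABKV2}. Bansaye \cite[Section~3.4]{B} asked whether the weakly subcritical Yaglom limit depends on the initial number of particles, and whether the equation in (c) has a unique solution. Li, Zheng and Zhou \cite{LZZ} recently proved independence of the initial state for a continuous-state model in Brownian environment (see also \cite{Li}), and they list the discrete problem as open. Theorem~\ref{T2} settles both questions for non-lattice environments. Weakly subcritical processes in a lattice environment are not treated here.

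Our proofs use no spectral theory of products of random matrices. They adapt the factorisation of $\one-\bF$ from \cite{JS}, size-biasing \cite{LPP}, the almost multiplicativity of moments of non-negative matrix products \cite{FL}, and a maximum principle of Choquet--Deny type. The ratio limit theorem is obtained by exchanging blocks of the environment, in the spirit of Kesten \cite{K} and of Kingman and Orey \cite{KO}.

\section{Proof of Theorem~\ref{T1}}

\subsection{Representation for generating functions}

The letters $c,C$ denote positive constants that may change from line to line. We write $x=e^{\pm\eps}y$ if $e^{-\eps}y\le x\le e^\eps y$, and put $\mathcal F_n:=\sigma(\bF_1,\ldots,\bF_n)$. From now on $\|\bx\|:=\sum_iu^i|x^i|$, and matrices carry the corresponding operator norm. Thus $\|\one\|=1$, and every $\bx\ge\zero$ satisfies $\E\|\bM\bx\|=\lambda\|\bx\|$ and
\begin{equation}\label{norm}
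\|\bx\|\be_j\le\bx\le C\|\bx\|\one\qquad\text{for some }j .
\end{equation}
By a unit vector we mean a non-negative vector of norm one.

For $\bx\in[0,1]^p$ define
\[
\bX_n(\bx):=\one-\bF_n\circ\cdots\circ\bF_1(\one-\bx),\qquad \bX_n:=\bX_n(\one),\qquad
g_\bz(\bx):=1-(\one-\bx)^\bz .
\]
The sequence $\bX_n(\bx)$ is a Markov chain started at $\bx$. Let $P$ be its transition operator. Reversing the order of $\bF_1,\ldots,\bF_n$, we get
\begin{equation}\label{dual}
\E_\bz\big[1-(\one-\bx)^{\bZ_n}\big]=P^ng_\bz(\bx),\qquad q_n=\E\|\bX_n\| .
\end{equation}
Furthermore,
\[
\one-\bF_k(\one-\bx)=\boldsymbol\Gamma_k(\bx)\bx,\qquad
\Gamma_k^{i,j}(\bx):=\int_0^1\frac{\partial F^i_k}{\partial s^j}(\one-t\bx)\,dt .
\]
The function $\Gamma_k^{i,j}$ is non-increasing, tends to $M_k^{i,j}$ as $\bx\to\zero$, and is positive whenever $M_k^{i,j}>0$. Hence, for fixed $n$, almost surely
\begin{equation}\label{lin}
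(1-o(1))\bL_n\bx\le\bX_n(\bx)\le\bL_n\bx,\qquad\bx\to\zero,
\end{equation}
and the upper bound holds for all $\bx$.

Let $\mathcal G$ be the class of functions $G=\int g_\bz\,\nu(d\bz)$, where $\nu$ is a finite measure on $(\mathbb Z_+\cup\{\infty\})^p$ and $1^\infty:=1$. It contains $\|\cdot\|$ and is stable under $P$ and under composition with $\bX_n(\cdot)$. Its members are non-decreasing, subadditive and concave along rays. In particular,
\begin{equation}\label{star}
\by\ge s\bx\quad\Longrightarrow\quad G(\by)\ge\min(s,1)\,G(\bx).
\end{equation}

The function $(\bz,\bx)-g_\bz(\bx)$ is non-decreasing in $\bx$ and in $\bz$, and lies between $0$ and $\min\{(\bz,\bx),(\bz,\bx)^2\}$. Therefore
\[
D_l(\bx):=\lambda^l\|\bx\|-\E\|\bX_l(\bx)\|=\sum_iu^i\,\E_{\be_i}\big[(\bZ_l,\bx)-g_{\bZ_l}(\bx)\big]
\]
is non-negative and non-decreasing. For $a_n:=\lambda^{-n}q_n$ we have
\begin{equation}\label{an}
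a_n-a_{n+l}=\lambda^{-n-l}\,\E D_l(\bX_n),
\end{equation}
so $a_n$ decreases to a limit $c_*\in[0,1]$.

Two particles of the same type $i$ both have a descendant of type $j$ after $n_0$ steps with probability $\E[X^i_{n_0}(\be_j)^2]>0$. So A2 provides an $l$ with $\sum_i\PP_{\be_i}(Z_l^j\ge2)>0$ for every $j$. Since $(2\be_j,\bx)-g_{2\be_j}(\bx)=(x^j)^2$, for this $l$ we have
\begin{equation}\label{quad}
D_l(\bx)\ge c\|\bx\|^2 .
\end{equation}

\begin{lemma}\label{L:linear}
If $q_{n+1}/q_n\to\lambda$, then for all $\bx\in[0,1]^p$ and $\bz\in\mathbb Z^p_+$,
\[
\E\|\bX_{n+1}(\bx)\|=\lambda\E\|\bX_n(\bx)\|+o(q_n),\qquad
P^ng_\bz(\bx)=(\bz,\bv)\,\E\|\bX_n(\bx)\|+o(q_n).
\]
\end{lemma}

\begin{proof}
For every fixed $l$, monotonicity and \eqref{an} give $\E D_l(\bX_n(\bx))=o(q_n)$. This contains the first claim. By \eqref{quad} it also gives $P^ng_\bz(\bx)=(\bz,\E\bX_n(\bx))+o(q_n)$. The non-negative vector $\bmm^l\E\bX_{n-l}(\bx)-\E\bX_n(\bx)$ has norm $\E D_l(\bX_{n-l}(\bx))=o(q_n)$. Finally, for any $\eps>0$ and large $l$, the Perron--Frobenius theorem gives $\bmm^l\by=e^{\pm\eps}\|\bmm^l\by\|\bv$ for all $\by\ge\zero$. Hence $\E\bX_n(\bx)=\bv\,\E\|\bX_n(\bx)\|+o(q_n)$.
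\end{proof}

The convergence in Theorem~\ref{T1} follows from this lemma if $c_*>0$, and from the bound $\PP_\bz(\bZ_n\ne\zero)\le C|\bz|q_n$ if $c_*=0$.

\subsection{Change of measure}

Let $\hP$ be the law of the Markov sequence $J_0,(\bF_1,J_1),(\bF_2,J_2),\ldots$ given by $\hP(J_0=j)=u^jv^j$ and
\[
\hP(\bF_k\in A,\,J_k=i\mid J_{k-1}=j)=\frac{u^i}{\lambda u^j}\,\E[M^{i,j};\bF\in A].
\]
Then $\{J_k\}$ is a stationary, irreducible and aperiodic chain on $\{1,\ldots,p\}$. Given this chain, the $\bF_k$ are independent, and the law of $\bF_k$ depends only on $(J_{k-1},J_k)$. So the whole sequence is stationary and ergodic. On $\mathcal F_n$ the density of $\hP$ with respect to $\PP$ is $\lambda^{-n}\|\bL_n\bv\|$, which is comparable to $\lambda^{-n}\|\bL_n\|$. Set
\[
w_k(\bx):=\frac{\Gamma_k^{J_k,J_{k-1}}(\bx)}{M_k^{J_k,J_{k-1}}}\in(0,1],\qquad
W_n:=\frac1{v^{J_0}}\prod_{k=1}^nw_k(\bX_{k-1}).
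\]
Expanding the product $\bX_n=\boldsymbol\Gamma_n(\bX_{n-1})\cdots\boldsymbol\Gamma_1(\bX_0)\one$, we obtain
\begin{equation}\label{spine}
\lambda^{-n}\E\big[\|\bX_n\|;A\big]=\hE[W_n;A],\qquad A\in\mathcal F_n .
\end{equation}
The bounded sequence $W_n$ decreases to a limit $W_\infty$, and $c_*=\hE W_\infty$.

\begin{lemma}\label{L:lyap}
If $\E[\|\bM\|\log^+\|\bM\|]<\infty$, then $n^{-1}\log\|\bL_n\|\to\Lambda'(1-)$ $\hP$-a.s.
\end{lemma}

\begin{proof}
By the subadditive ergodic theorem, $n^{-1}\log\|\bL_n\|$ converges $\hP$-a.s.\ to $\widehat\gamma:=\lim n^{-1}\hE\log\|\bL_n\|$, and also in $L^1$ if $\widehat\gamma>-\infty$. For $\theta<1$ Jensen's inequality gives
\[
\E\|\bL_n\|^\theta\ge c\lambda^n\,\hE\|\bL_n\|^{\theta-1}\ge c\lambda^n\exp\big\{(\theta-1)\hE\log\|\bL_n\|\big\}.
\]
Hence $\Lambda(1)-\Lambda(\theta)\le(1-\theta)\widehat\gamma$, and $\widehat\gamma\ge\Lambda'(1-)>-\infty$.

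For the converse put $A_n^{i,j}:=u^iL_n^{i,j}/u^j$ and $A_n^j:=\sum_iA_n^{i,j}$. Then $\|\bL_n\|=\max_jA^j_n$, and $\lambda^{-n}A_n^j$ is the density of $\hP(\,\cdot\mid J_0=j)$ on $\mathcal F_n$. Since $t\mapsto t^\theta$ is subadditive, the sequence $\max_j\sum_i\E[(A_n^{i,j})^\theta]$ is submultiplicative, and so it is at least $\lambda(\theta)^n$. At $\theta=1$ each of the $p$ sums equals $\lambda^n$. Comparing left derivatives at $\theta=1$, we get
\[
n\Lambda'(1-)\ge\min_j\lambda^{-n}\sum_i\E\big[A_n^{i,j}\log A_n^{i,j}\big].
\]
The bound $s\log s\ge-1$, applied to $s=A_n^{i,j}/\|\bL_n\|$, shows that
\[
\sum_iA_n^{i,j}\log A_n^{i,j}\ge A_n^j\log\|\bL_n\|-p\|\bL_n\|.
\]
Thus $n\Lambda'(1-)\ge\min_j\hE[\log\|\bL_n\|\mid J_0=j]-C$, and convergence in $L^1$ yields $\Lambda'(1-)\ge\widehat\gamma$.
\end{proof}

By Jensen's inequality, the moment condition in \eqref{crit} implies that of Lemma~\ref{L:lyap}.

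\subsection{Sufficiency and necessity of \eqref{crit}}

Assume \eqref{crit}. By Lemma~\ref{L:lyap} and \eqref{lin} there is $\beta\in(0,1)$ such that, $\hP$-a.s., $\bX_{k-1}\le\beta^k\one$ for all large $k$. Moreover,
\begin{align*}
\hE[1-w_k(t\one)]&=\lambda^{-1}\sum_{i,j}u^iv^j\,\E\big[M_1^{i,j}-\Gamma_1^{i,j}(t\one)\big]\le\frac{CD_1(t\one)}t\\
&\le C\sum_i\E_{\be_i}\big[|\bZ_1|\min(1,t|\bZ_1|)\big].
\end{align*}
Since $\sum_k\min(1,\beta^ky)\le C(1+\log^+y)$, the series $\sum_k(1-w_k(\beta^k\one))$ has finite mean. The functions $w_k$ are non-increasing, so $\sum_k(1-w_k(\bX_{k-1}))<\infty$ $\hP$-a.s. All factors of $W_\infty$ are positive. Therefore $W_\infty>0$ $\hP$-a.s., and $c_*>0$.

Now assume $c_*>0$. From \eqref{an} and \eqref{quad},
\begin{equation}\label{sums}
\sum_n\lambda^{-n}\E D_1(\bX_n)<\infty,\qquad\sum_n\lambda^{-n}\E\|\bX_n\|^2<\infty .
\end{equation}
As $\E\|\bX_n\|^2\ge c_*^2\lambda^{2n}$, we have $\lambda<1$. By Lemma~\ref{L:linear} there is $c_1>0$ such that $\E X_n^j\ge c_1\lambda^n$ for all $j$ and large $n$. The function $t\mapsto D_1(t\be_j)$ is convex, and $z^jt-g_\bz(t\be_j)\ge z^jt/2$ if $z^jt\ge2$. Hence, for large $n$,
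\[
\lambda^{-n}\E D_1(\bX_n)\ge\lambda^{-n}D_1(c_1\lambda^n\be_j)\ge\frac{c_1}2\sum_iu^i\,\E_{\be_i}\big[Z_1^j;\,c_1Z_1^j\ge2\lambda^{-n}\big].
\]
Summing over $n$ gives the moment condition in \eqref{crit}.

Next, \eqref{spine} shows that
\[
U_n:=\frac{\|\bX_n\|}{\|\bL_n\bv\|}=\hE[W_n\mid\mathcal F_n]\ge\hE[W_\infty\mid\mathcal F_n].
\]
By martingale convergence, $\liminf U_n>0$ with positive $\hP$-probability. The second series in \eqref{sums} equals $\hE\sum_nU_n^2\|\bL_n\bv\|$. So $\|\bL_n\|\to0$ with positive $\hP$-probability, and for some $N$ the event $\{\|\bL_n\|\le1/2\text{ for all }n\ge N\}$ has positive probability. By the ergodic theorem, its shifts occur a.s.\ at a set of times of positive density. Among these times choose $t_1<t_2<\cdots$ with $t_{k+1}-t_k\ge N$ and $t_k=O(k)$. Then $\|\bL_{t_k}\|\le2^{1-k}\|\bL_{t_1}\|$, and Lemma~\ref{L:lyap} gives $\Lambda'(1-)<0$. Theorem~\ref{T1} is proved.

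\section{Proof of Theorem~\ref{T2}}

The proof has two parts. In Sections~\ref{S:mom}--\ref{S:uniq} we show that the equation $PH=\rho H$ has at most one normalised solution in $\mathcal G$. In Section~\ref{S:ratio} we prove a ratio limit theorem, which implies that every limit point of the conditional laws gives such a solution. The assumptions of Theorem~\ref{T2} are in force until the end of Section~\ref{S:end}.

\subsection{Moments of the matrix products}\label{S:mom}

The first lemma uses only A1.

\begin{lemma}\label{L:mom}
Uniformly in $\theta\in(0,1]$, $n\ge n_0$ and unit vectors $\bx$,
\begin{equation}\label{mom}
c\lambda(\theta)^n\le\E\|\bL_n\bx\|^\theta\le\E\|\bL_n\|^\theta\le C\lambda(\theta)^n .
\end{equation}
For each $\theta\in(0,1]$ there is a continuous non-decreasing function $r_\theta$ on $\mathbb R_+^p$, homogeneous of degree $\theta$ and positive off the origin, such that $r_\theta(\one)=1$ and $\E r_\theta(\bM\bx)=\lambda(\theta)r_\theta(\bx)$. One may take $r_1=\|\cdot\|$.
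\end{lemma}

\begin{proof}
For a non-negative matrix $\ba$ choose $i$ with $\|\ba\be_i\|\ge c\|\ba\|$, and choose $j$ as in \eqref{norm}. Then $\|\ba\bL_{n_0}\bx\|\ge c\|\ba\|L_{n_0}^{i,j}\|\bx\|$. Since $\E\min(1,L^{i,j}_{n_0})>0$,
\begin{equation}\label{quasi}
\E\|\ba\bL_{n_0}\bx\|^\theta\ge c\|\ba\|^\theta\|\bx\|^\theta
\end{equation}
with $c$ independent of $\theta$. As $\|\bL_n\one\|\ge c\|\bL_n\|$, the numbers $k_n:=\E\|\bL_n\|^\theta$ satisfy $k_{n+n_0+l}\ge ck_nk_l$. Iteration gives $ck_n\le\lambda(\theta)^{n+n_0}$, which is the upper bound. The lower bound follows from \eqref{quasi} and the inequality $k_n\ge\lambda(\theta)^n$, a consequence of submultiplicativity.

The functions $\lambda(\theta)^{-n}\E\|\bL_n\bx\|^\theta$ are subadditive on $\mathbb R^p$ and bounded by $C\|\bx\|^\theta$, hence equicontinuous. Any limit point of their Ces\`aro means gives $r_\theta$ after normalisation.
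\end{proof}

\begin{lemma}\label{L:drift}
The function $\lambda(\cdot)$ has a unique point of minimum $\alpha$ on $(0,1]$. For every $\theta\in(0,\alpha)$ and $\eps>0$,
\begin{gather}
\lim_{n\to\infty}\rho^{-n}\inf_{\bx\ge\zero,\,\|\bx\|=1}\E\big[\|\bL_n\bx\|^\theta;\|\bL_n\|\le\eps\big]=\infty,\label{drift1}\\
\sup_{n\ge1}\rho^{-n}\inf_{\bx\in[0,1]^p\setminus\{\zero\}}\|\bx\|^{-\theta}\,\E\big[\|\bX_n(\bx)\|^\theta;\|\bL_n\|\le1\big]=\infty .\label{drift2}
\end{gather}
Moreover, for every non-zero $\bx\ge\zero$,
\begin{equation}\label{drift3}
\rho^{-n}\PP(\bL_n\bx\ne\zero)\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mom}, $\Lambda$ is a uniform limit of continuous functions on $(0,1]$. By A3 it attains its minimum. Suppose that $\lambda(\cdot)=\rho$ on $[\theta_1,\theta_2]$ with $\theta_1<\theta_2$, and let $\theta$ be the midpoint. Put $f:=\sqrt{r_{\theta_1}r_{\theta_2}}$, and let the unit vector $\bx$ minimise $f/r_\theta$. By minimality $\E f(\bL_n\bx)\ge\rho^nf(\bx)$, and the Cauchy--Schwarz inequality gives the opposite bound. The case of equality yields
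\[
r_{\theta_1}(\bL_n\bx)/r_{\theta_1}(\bx)=r_{\theta_2}(\bL_n\bx)/r_{\theta_2}(\bx)\quad\text{a.s.}
\]
So $\|\bL_n\bx\|\in\{0\}\cup[c,C]$ a.s.\ for all $n$. By \eqref{mom}, $\lambda(\cdot)$ is then constant, contrary to A3.

For $\theta<\alpha$ we have $\lambda(\theta)>\rho$ and
$\E[\|\bL_n\|^\theta;\|\bL_n\|>\eps]\le\eps^{\theta-\alpha}\E\|\bL_n\|^\alpha\le C\eps^{\theta-\alpha}\rho^n$.
Together with \eqref{mom} this proves \eqref{drift1}.

By \eqref{drift1}, \eqref{lin} and bounded convergence there are $l\ge1$ and $\delta\in(0,1)$ such that
\[
\E\big[\|\bX_l(\bx)\|^\theta;\|\bL_l\|\le1\big]\ge2\rho^l\|\bx\|^\theta\qquad\text{if }\|\bx\|\le\delta .
\]
On the event $\|\bL_l\|\le1$ the vector $\bX_l(\bx)$ again has norm at most $\delta$, so the bound can be iterated. Since $\bX_n(\bx)\ge\bX_n(\delta\bx)$, the expression in \eqref{drift2} is at least $2^k\delta^\theta$ for $n=kl$.

Finally, \eqref{drift3} follows from \eqref{mom} and
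$(\E\|\bL_n\bx\|^{\alpha/2})^2\le\PP(\bL_n\bx\ne\zero)\,\E\|\bL_n\bx\|^\alpha$.
\end{proof}

Condition A4 will be used in the following form.

\begin{lemma}\label{L:nonlat}
Assume A4. For all $k\in\mathbb Z$, $s\in\mathbb R$ and $\eps>0$ there are $n$, $\ba\in S_n^+$ and $\ba'\in S_{n+k}^+$ such that $\ba'=e^{\pm\eps}e^s\ba$.
\end{lemma}

\begin{proof}
The pairs $(k,s)$ for which this holds for every $\eps$ form a closed subgroup of $\mathbb Z\times\mathbb R$: one may multiply the matrices belonging to two pairs, and one may exchange $\ba$ and $\ba'$. If $\ba\in S_n^+$, then $\ba^{j+1}=e^{\pm\eps}\varrho(\ba)\ba^j$ for large $j$, so the subgroup contains $(n,\log\varrho(\ba))$. If the subgroup were proper, a non-trivial character $e^{\mathrm i(b_1k+b_2s)}$ would equal $1$ on it. By A4, $b_2=0$. But for $\ba\in S_n^+$ and a non-zero $\bb\in S_1$ we have $\ba\bb\ba\in S_{2n+1}^+$. Hence $e^{\mathrm ib_1}=1$, and the character is trivial.
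\end{proof}

\subsection{The linearised equation}

Let $\mathcal H$ be the cone of non-decreasing, concave and subadditive functions $h:\mathbb R_+^p\to\mathbb R_+$ such that $h(\zero)=0$ and $2h(\bx)-h(2\bx)$ is non-decreasing. It contains the functions $1-e^{-(\by,\bx)}$, $\by\ge\zero$, and is closed under mixtures, dilations and pointwise limits. Its members satisfy \eqref{star}. In particular, $h(\bx)\le(1+|\bx|)h(\one)$, and $\by=e^{\pm\eps}\bx$ implies $h(\by)=e^{\pm\eps}h(\bx)$. Applying the Arzel\`a--Ascoli theorem on each relatively open face of $\mathbb R_+^p$, we see that every sequence in $\mathcal H$ which is bounded at $\one$ has a pointwise convergent subsequence.

\begin{lemma}\label{L:liouville}
Let $0<\beta\le\rho$, and let $h\in\mathcal H$ satisfy $h(\one)=1$ and $\E h(\bM\bx)=\beta h(\bx)$ for all $\bx\ge\zero$. Then $\beta=\rho$ and $h=r_\alpha$.
\end{lemma}

\begin{proof}
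Let $\mathcal H_\beta$ be the set of all such $h$. It is invariant under $h\mapsto h(s\,\cdot)/h(s\one)$. We first show that it is compact. By \eqref{star},
\[
\beta^{n_0}h(s\be_j)=\E h(s\bL_{n_0}\be_j)\ge\E\big[\min(1,L_{n_0}^{i,j})\big]h(s\be_i)
\]
for all $i,j$. With subadditivity and \eqref{norm} this gives, uniformly on $\mathcal H_\beta$,
\begin{equation}\label{harnack}
c\,h(\|\bx\|\one)\le h(\bx)\le C\,h(\|\bx\|\one).
\end{equation}
Consequently $\rho^n\ge\E h(\bL_n\one)\ge c\,h(s\one)\PP(\|\bL_n\one\|\ge s)$. Letting $s\to0$, then $n\to\infty$, and using \eqref{drift3}, we find that $h(s\one)\to0$ uniformly on $\mathcal H_\beta$. By subadditivity $\mathcal H_\beta$ is equicontinuous, and by dominated convergence it is closed. So it is compact for locally uniform convergence.

Fix $t>0$, $t\ne1$. By \eqref{star}, the infimum of $h(t\bx)/h(\bx)$ over $h\in\mathcal H_\beta$ and $\bx\ne\zero$ equals $t^\theta$ for some $\theta\in[0,1]$. By scaling and compactness it is attained at some $h$ and some unit vector $\bx_0$. For this $h$, the function $h(t\bx)-t^\theta h(\bx)$ is a non-negative continuous solution of the same equation. Its zero set $O$ thus contains $\bx_0$, and $\ba O\subset O$ for all $\ba\in\bigcup_nS_n$.

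\textit{The case $\alpha=1$.} Take $t=2$ and suppose that $\theta<1$. By \eqref{drift1} there are $l$ and $K$ such that $\PP(1/K\le\|\bL_l\bx\|\le1/2)>0$ for every unit vector $\bx$. So $O$ contains a sequence $\bx_0,\bx_1,\ldots$ with $\|\bx_{k+1}\|/\|\bx_k\|\in[1/K,1/2]$. For each $s\le1$ we can choose $k$ with $\bx_k\le s\one$ and $\|\bx_k\|\ge cs$. Then
\[
2h(s\one)-h(2s\one)\ge2h(\bx_k)-h(2\bx_k)=(2-2^\theta)h(\bx_k)\ge c\,h(s\one).
\]
It follows that $h(s\one)\ge cs^\vartheta$ for $s\le1$, with some $\vartheta\in(0,1)$. Therefore
\[
\rho^n\ge\E h(\bL_n\one)\ge c\,\E\big[\|\bL_n\one\|^\vartheta;\|\bL_n\|\le1\big],
\]
contrary to \eqref{drift1}. Thus $h(2\bx)=2h(\bx)$ for all $h\in\mathcal H_\beta$ and all $\bx$. Concavity now makes $h$ superadditive, so $h$ is additive and hence linear. Its coefficients form a non-negative left eigenvector of $\bmm$. This means that $h=\|\cdot\|$ and $\beta=\lambda$.

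\textit{The case $\alpha<1$.} Fix $N\ge1$. For $|j|\le N$, Lemma~\ref{L:nonlat} gives positive products $\ba_j,\ba_j'$ with $\ba_j'=e^{\pm1/N}t^j\ba_j$. Put $\by:=\ba_{-N}\cdots\ba_N\bx_0$. Replacing the single factor $\ba_j$ by $\ba_j'$ produces a point of $O$ which equals $e^{\pm1/N}t^j\by$. Hence $h(t^{j+1}\by)=e^{\pm2/N}t^\theta h(t^j\by)$, and $h(t^j\by)\ge e^{-2}t^{j\theta}h(\by)$ for $|j|\le N$. With $\by_N:=\by/\|\by\|$, \eqref{harnack} and \eqref{star} give
\[
\beta^n=\frac{\E h(\bL_n\by)}{h(\by)}\ge c\,\E\Big[\|\bL_n\by_N\|^\theta;\ \big|\log\|\bL_n\by_N\|\big|\le N|\log t|\Big],
\]
where $c$ depends on neither $n$ nor $N$. For a limit point $\by_\infty$ of the unit vectors $\by_N$, Fatou's lemma yields
\[
\beta^n\ge c\,\E\big[\|\bL_n\by_\infty\|^\theta;\bL_n\by_\infty\ne\zero\big].
\]
By \eqref{drift3}, $\theta>0$, and then $\lambda(\theta)\le\beta\le\rho$ by \eqref{mom}. So $\beta=\rho$ and $\theta=\alpha$.

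Thus $h(t\bx)\ge t^\alpha h(\bx)$ for all $h\in\mathcal H_\rho$ and all $\bx$ and $t$. Using this for both $t$ and $1/t$, we see that every $h\in\mathcal H_\rho$ is homogeneous of degree $\alpha$. The set where $h/r_\alpha$ is maximal is a relatively closed cone in $\mathbb R^p_+\setminus\{\zero\}$. By the argument used for $O$, it is invariant under a fixed positive product $\ba$, so it contains the right Perron vector of $\ba$. The same is true of the set where $h/r_\alpha$ is minimal. Hence $h=r_\alpha$.
\end{proof}

\begin{lemma}\label{L:rv}
Let $0<\beta\le\rho$, and let $G\in\mathcal G$, $G\not\equiv0$, satisfy
\[
PG(t\bx)-\beta G(t\bx)=o(G(t\one)),\qquad t\to0,
\]
for every $\bx\ge\zero$. Then $\beta=\rho$ and $G(\bx)\sim r_\alpha(\bx)\ell(\|\bx\|)$ as $\bx\to\zero$, where $\ell(t):=t^{-\alpha}G(t\one)$ varies slowly at zero.
\end{lemma}

\begin{proof}
The functions $\bx\mapsto G(1-e^{-tx^1},\ldots,1-e^{-tx^p})/G(t\one)$ belong to $\mathcal H$. Let $h$ be a pointwise limit of these functions along a sequence $t\to0$. By \eqref{star}, $G(t\bx)/G(t\one)\to h(\bx)$ along this sequence, so $h(\one)=1$. By \eqref{lin} and \eqref{star}, the variables $G(\bX_1(t\bx))/G(t\one)$ tend a.s.\ to $h(\bM_1\bx)$ and are bounded by $1+|\bM_1\bx|$. Hence $\E h(\bM\bx)=\beta h(\bx)$. By Lemma~\ref{L:liouville}, $\beta=\rho$ and $h=r_\alpha$, whatever the sequence. Thus $G(t\bx)/G(t\one)\to r_\alpha(\bx)$ as $t\to0$. The convergence is locally uniform, because the functions are monotone and the limit is continuous. This proves the lemma.
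\end{proof}

\subsection{Uniqueness of the quasi-stationary distribution}\label{S:uniq}

We use two standard facts about a slowly varying function $\ell$ that is locally bounded away from $0$ and $\infty$ \cite[Theorems 1.2.1 and 1.5.6]{BGT}. The convergence $\ell(st)/\ell(t)\to1$ is locally uniform in $s>0$, and for every $\eps>0$ Potter's bound $\ell(s)/\ell(t)\le C_\eps\max\{(s/t)^\eps,(t/s)^\eps\}$ holds.

\begin{lemma}\label{L:harm}
Let $\{\xi_k\}$ be a Markov chain and let $V\ge1$ be a finite measurable function on its state space. Assume that the laws of $V(\xi_1)/V(x)$ given $\xi_0=x$ form a uniformly integrable family, and that the infimum of their means exceeds $1$. Let $R$ be a bounded harmonic function such that, for every $K>1$,
\[
\sup\big\{|R(x)-R(y)|:\ V(x),V(y)\in[t,Kt]\big\}\to0,\qquad t\to\infty .
\]
Then $R$ is constant.
\end{lemma}

\begin{proof}
There are $K>1$ and $\eta>0$ such that, for all $x$,
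\[
\E_x\min\{V(\xi_1),KV(x)\}\ge(1+\eta)V(x),\qquad\E_xV(\xi_1)\le CV(x).
\]
For $t>V(x)$ let $\sigma:=\min\{k:V(\xi_k)\ge t\}$. On $\{\sigma>k\}$, the next increment of $\min\{V(\xi_k),Kt\}$ has conditional mean at least $\eta V(\xi_k)$. Hence $\eta\,\E_x\sum_{k<\sigma}V(\xi_k)\le Kt$. So $\sigma<\infty$ a.s., and
\[
\E_xV(\xi_\sigma)\le\E_x\sum_{k<\sigma}V(\xi_{k+1})\le CKt/\eta .
\]
The variables $V(\xi_\sigma)/t\ge1$ are therefore tight. Since $R(x)=\E_xR(\xi_\sigma)$, letting $t\to\infty$ shows that $R$ takes the same value at any two starting points.
\end{proof}

\begin{lemma}\label{L:uniq}
There is at most one $H\in\mathcal G$ with $PH=\rho H$ and $H(\one)=1$.
\end{lemma}

\begin{proof}
Let $H_1,H_2$ be two such functions and put $H:=H_1+H_2$. By Lemma~\ref{L:rv}, \eqref{star} and Potter's bound,
\begin{equation}\label{potter}
c\Big(\frac{\|\by\|}{\|\bx\|}\Big)^{9\alpha/8}\le\frac{H(\by)}{H(\bx)}\le C\Big(\frac{\|\by\|}{\|\bx\|}\Big)^{\alpha/2},\qquad 0<\|\by\|\le\|\bx\| .
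\end{equation}
Let $\{\xi_k\}$ be the Markov chain on $[0,1]^p\setminus\{\zero\}$ with transition operator $f\mapsto P^l(fH)/(\rho^lH)$, and let $V(\bx):=\|\bx\|^{-\alpha/4}$. By \eqref{potter} and \eqref{drift2} we can choose $l$ so that, for all $\bx$,
\[
\E_\bx\frac{V(\xi_1)}{V(\bx)}\ge c\rho^{-l}\,\E\bigg[\Big(\frac{\|\bX_l(\bx)\|}{\|\bx\|}\Big)^{7\alpha/8};\|\bL_l\|\le1\bigg]\ge2 .
\]
The upper bound in \eqref{potter} gives $\E_\bx[(V(\xi_1)/V(\bx))^2]\le1+C\rho^{-l}$, hence uniform integrability. The function $R:=H_1/H$ is bounded and harmonic. By Lemma~\ref{L:rv} it is asymptotic, as $\bx\to\zero$, to a slowly varying function of $\|\bx\|$. So Lemma~\ref{L:harm} applies, and $R\equiv R(\one)=1/2$.
\end{proof}

\subsection{A ratio limit theorem}\label{S:ratio}

We first find the exponential rate of decay.

\begin{lemma}\label{L:rate}
We have $q_n^{1/n}\to\rho$. Moreover, for $\bz\ne\zero$ and $n\ge2n_0$,
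\[
c\|\bx\|q_{n-2n_0}\le P^ng_\bz(\bx)\le C|\bz|q_n .
\]
\end{lemma}

\begin{proof}
Put $G_n(\bx):=\E\|\bX_n(\bx)\|$. By subadditivity, $G_n(\be_i)\ge q_n/p$ for some $i$. Taking $j$ from \eqref{norm} and using \eqref{star}, we get
\[
G_{n+n_0}(\bx)\ge\|\bx\|\,\E G_n(\bX_{n_0}(\be_j))\ge\|\bx\|\,\E[X_{n_0}^i(\be_j)]\,G_n(\be_i)\ge c\|\bx\|q_n .
\]
Since $P^{n_0}g_\bz(\bx)\ge c\|\bx\|$ and $g_\bz(\bx)\le C|\bz|\|\bx\|$, the two bounds follow. We also obtain $q_{n+n_0+k}=\E G_{n+n_0}(\bX_k)\ge cq_nq_k$, so $\lim q_n^{1/n}$ exists. It is at most $\rho$, because $\|\bX_n\|\le\|\bX_n\|^\alpha\le\|\bL_n\|^\alpha$.

Suppose that $\lim q_n^{1/n}<\beta<\rho$. Then $G:=\sum_{n\ge0}\beta^{-n}G_n$ belongs to $\mathcal G$, and $PG(\bx)=\beta G(\bx)-\beta\|\bx\|$. By Fatou's lemma, $\liminf_{t\to0}G(t\one)/t\ge\sum_n(\lambda/\beta)^n=\infty$. So Lemma~\ref{L:rv} gives $\beta=\rho$, a contradiction.
\end{proof}

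Contributions of order $\rho^ne^{-cn}$ can therefore be neglected. The next lemma shows that we may assume $\bX_k$ to be small at most times. Note that $\rho^{-n}r_\alpha(\bX_n)$ is a supermartingale, by \eqref{lin}.

\begin{lemma}\label{L:rare}
For $\delta,\eps>0$, let $A_n$ be the event that $\|\bX_k\|>\delta$ for at least $\eps n$ indices $k<n$. Then $\E[r_\alpha(\bX_n);A_n]\le C\rho^ne^{-cn}$.
\end{lemma}

\begin{proof}
We claim that there are $l$ and $\eta>0$ such that $P^lr_\alpha(\bx)\le e^{-\eta}\rho^lr_\alpha(\bx)$ whenever $\|\bx\|>\delta$. For $\alpha=1$ this follows from \eqref{quad}. For $\alpha<1$ we use $r_\alpha(\bX_l(\bx))\le\min\{r_\alpha(\bL_l\bx),1\}$ to get
\[
\rho^lr_\alpha(\bx)-P^lr_\alpha(\bx)\ge\min_j\E\big(r_\alpha(\delta\bL_l\be_j)-1\big)^+ .
\]
The right-hand side is positive for large $l$. Indeed, $\E\|\bL_l\be_j\|=u^j\lambda^l$, $\E\|\bL_l\be_j\|^\alpha\le C\rho^l$ and $\lambda>\rho$, so the essential supremum of $\|\bL_l\be_j\|$ tends to infinity. This proves the claim.

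Fix a residue class modulo $l$, and let $N$ count the indices $k\le n-l$ in this class with $\|\bX_k\|>\delta$. By the Markov property, $\E[r_\alpha(\bX_n)e^{\eta N}]\le\rho^n$. On $A_n$ we have $N\ge\eps n/l-1$ for at least one class, and the lemma follows.
\end{proof}

We also need a concentration bound. Let $\{\mathcal A_k\}$ be a filtration on any probability space, and let $B_k\in\mathcal A_{k+l}$ with $l$ fixed. Azuma's inequality, applied to each residue class modulo $l$, shows that for every $\eps>0$
\begin{equation}\label{azuma}
\Pr\bigg(\Big|\sum_{k<n}\big(\mathbb I_{B_k}-\Pr(B_k\mid\mathcal A_k)\big)\Big|>\eps n\bigg)\le Ce^{-cn}.
\end{equation}

\begin{lemma}\label{L:ratio}
For all $\bz\ne\zero$ and $\bx\ne\zero$, $P^{n+1}g_\bz(\bx)\sim\rho P^ng_\bz(\bx)$ as $n\to\infty$.
\end{lemma}

In both cases below we construct two events $B$ and $B'$, which concern initial blocks of the environment of different lengths. We write $B_k$ and $B_k'$ for their shifts by $k$.

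\begin{proof}[Proof for $\alpha=1$]
By Lemmas~\ref{L:linear} and \ref{L:rate}, it suffices to show that $a_{n+1}/a_n\to1$.

By \eqref{drift1} there are $\eps_n\to0$ such that $\PP(0<\|\bL_n\|\le\eps_n)>0$ for large $n$. So there is a non-empty set $\Pi$ of index pairs with the following property: for infinitely many $n$, with positive probability, $\|\bL_n\|\le\eps_n$ and $\Pi$ is the set of positions of the positive entries of $\bL_n$. Note that $X_n^i(\be_j)>0$ if and only if $L_n^{i,j}>0$. Fix $(i_0,j_0)\in\Pi$. We can choose first $l$ and $\eta>0$, and then $l'>l$, so that the events
\begin{align*}
B&:=\{J_0=j_0,\ J_l=i_0,\ X_l^i(\be_j)\ge\eta\text{ for all }(i,j)\in\Pi\},\\
B'&:=\{J_0=j_0,\ J_{l'}=i_0,\ L_{l'}^{i,j}\le(\eta/p)\,\mathbb I_\Pi(i,j)\text{ for all }i,j\}
\end{align*}
have positive $\hP$-probabilities $b$ and $b'$. For every $\by\in[0,1]^p$, the number $\eta\max_j\mathbb I_\Pi(i,j)y^j$ is a lower bound for $X_l^i(\by)$ on $B$ and an upper bound for $X_{l'}^i(\by)$ on $B'$.

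Under $\hP(\,\cdot\mid B_k)$ the first $k$ steps, the block, and the steps after the block are independent. The same holds under $\hP(\,\cdot\mid B_k')$, and the parts outside the block have the same laws in both cases. Couple the two sequences so that these parts coincide. After the block of type $B'$ the chain $\bX$ is smaller than after the block of type $B$, and it remains smaller. So all later factors $w$ are larger. Given $\eps>0$, choose $\delta$ so that the product of the $l'$ factors inside the block of type $B'$ has conditional mean at least $1-\eps$ when $\|\bX_k\|\le\delta$. This is possible because $w_j(\by)\to1$ as $\by\to\zero$. We obtain, for $k<n$,
\[
\frac1{b'}\,\hE[W_{n+l'};B_k']\ge\frac{1-\eps}b\,\hE\big[W_{n+l};B_k,\|\bX_k\|\le\delta\big].
\]

Now average over $k<n$. The frequencies of the $B_k$ and $B_k'$ are as close to $b$ and $b'$ as we wish, outside an event of exponentially small $\hP$-probability. To see this, apply \eqref{azuma} with $\mathcal A_k$ generated by the sequence up to time $k-j$, for a large fixed $j$, and use the mixing of the chain $J$. Since $W_n$ is bounded and decreasing, Lemma~\ref{L:rare} and \eqref{spine} then yield
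\[
(1+\eps)a_{n+l'}\ge(1-\eps)^2a_{n+l}-Ce^{-cn}.
\]
By Lemma~\ref{L:rate}, $a_n^{1/n}\to1$. Hence $\liminf a_{n+l'}/a_{n+l}\ge1$. As $a_n$ is non-increasing and $l'>l$, we conclude that $a_{n+1}/a_n\to1$.
\end{proof}

\begin{proof}[Proof for $\alpha<1$]
Fix $\eps>0$. By Lemma~\ref{L:nonlat} with $(k,s)=(1,0)$ and by \eqref{lin}, there are a positive matrix $\ba$, a number $\delta>0$, and events $B\in\mathcal F_l$, $B'\in\mathcal F_{l+1}$ of positive $\PP$-probabilities $b,b'$ with the following property. On $B$,
\[
\bL_l=e^{\pm\eps}\ba\qquad\text{and}\qquad\bX_l(\by)=e^{\pm\eps}\ba\by\quad\text{for }\|\by\|\le\delta,
\]
and on $B'$ the same holds with $l+1$ in place of $l$.

Let $\mathbb Q$ have density $\rho^{-k}r_\alpha(\bL_k\one)$ on $\mathcal F_k$; this is the exponential change of measure of \cite{VW}, with parameter $\alpha$. With $Y_k:=r_\alpha(\ba\bL_k\one)/r_\alpha(\bL_k\one)$ we have, $\mathbb Q$-a.s.,
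\[
\mathbb Q(B_k\mid\mathcal F_k)=e^{\pm\eps}b\rho^{-l}Y_k,\qquad
\mathbb Q(B'_k\mid\mathcal F_k)=e^{\pm\eps}b'\rho^{-l-1}Y_k .
\]
Since $\ba$ is positive, the first probability is at least $2c_0$ for some constant $c_0>0$. Put
\[
N^*:=\max\Big\{\sum_{k<n}\mathbb I_{B_k},\,c_0n\Big\}.
\]
Let $N$ (respectively $N'$) count the indices $k<n$ for which $\|\bX_k\|\le\delta$ and $B_k$ (respectively $B_k'$) occurs. We apply \eqref{azuma} under $\mathbb Q$, the bound $r_\alpha(\bX_k)\le r_\alpha(\bL_k\one)$, and Lemma~\ref{L:rare}. This gives
\begin{equation}\label{counts}
\frac N{N^*}=e^{\pm\eps},\qquad\frac{N'}{N^*}=e^{\pm3\eps}\frac{b'}{b\rho}
\end{equation}
outside an event $A\in\mathcal F_{n+l}$ with $\E[r_\alpha(\bX_{n+l});A]\le C\rho^ne^{-cn}$.

Couple the environments conditioned on $B_k$ and on $B_k'$ so that they agree outside the block. If $\|\bX_k\|\le\delta$, then in both of them the chain started at $\bx$ leaves the block at a point $e^{\pm\eps}\ba\bX_k(\bx)$. By \eqref{star}, the values of $g_\bz$ after $n-k$ further steps differ by a factor $e^{\pm2\eps}$. The values of $N^*$ differ by at most a constant depending on $l$. Summing over $k<n$, we get for large $n$
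\[
\frac1{b'}\,\E\Big[g_\bz(\bX_{n+l+1}(\bx))\frac{N'}{N^*}\Big]=e^{\pm3\eps}\,\frac1b\,\E\Big[g_\bz(\bX_{n+l}(\bx))\frac N{N^*}\Big].
\]
Both fractions inside the expectations are at most $1/c_0$, and $g_\bz(\bX_k(\bx))\le Cr_\alpha(\bX_k)$. So $A$ contributes $O(\rho^ne^{-cn})$ to each side, which is negligible by Lemma~\ref{L:rate}. By \eqref{counts}, $P^{n+l+1}g_\bz(\bx)=e^{\pm8\eps}\rho P^{n+l}g_\bz(\bx)$ for large $n$.
\end{proof}

\subsection{Completion of the proof}\label{S:end}

Fix $\bz\ne\zero$, and let $\nu_n$ be the law of $\bZ_n$ under $\PP_\bz(\,\cdot\mid\bZ_n\ne\zero)$. By \eqref{dual},
\[
H_n(\bx):=\int g_\by(\bx)\,\nu_n(d\by)=\frac{P^ng_\bz(\bx)}{P^ng_\bz(\one)} .
\]
The space $(\mathbb Z_+\cup\{\infty\})^p\setminus\{\zero\}$ is compact, and $\by\mapsto g_\by(\bx)$ is continuous on it. So every subsequence of $H_n$ has a further subsequence converging pointwise to some $H\in\mathcal G$ with $H(\one)=1$. Lemma~\ref{L:ratio} and bounded convergence give $PH=\rho H$. By Lemma~\ref{L:uniq}, $H$ depends neither on the subsequence nor on $\bz$. By Lemma~\ref{L:rv}, $H(t\one)$ varies regularly with index $\alpha>0$. In particular it tends to zero, so no mass escapes to infinity. With $\Phi(\bs):=1-H(\one-\bs)$ this proves (b) and the first two claims of (c).

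The limiting law has finite mean if and only if $H(\bx)\le C\|\bx\|$. In that case $\alpha=1$ and $\lambda^n=\E H(\bX_n)\le Cq_n$, so $c_*>0$. Conversely, if $c_*>0$, then Lemma~\ref{L:linear} gives $H(\bx)=\lim\E\|\bX_n(\bx)\|/q_n\le\|\bx\|/c_*$. In view of Theorem~\ref{T1}, this completes (c).

Lemma~\ref{L:ratio} gives $q_{n+1}/q_n\to\rho$, and for $\alpha=1$ the rest of (a) follows from Lemma~\ref{L:linear}. Let $\alpha<1$. The functions
\[
\kappa_n(\by):=q_n^{-1}\,\E\big[1-(\one-\bX_n)^\by\big],\qquad\by\in\mathbb R_+^p,
\]
belong to $\mathcal H$ and satisfy $\sum_iu^i\kappa_n(\be_i)=1$. For $\bz\in\mathbb Z_+^p$ we have $\kappa_n(\bz)=\PP_\bz(\bZ_n\ne\zero)/q_n$ and $\E_\bz\kappa_n(\bZ_1)=\PP_\bz(\bZ_{n+1}\ne\zero)/q_n$. By Lemma~\ref{L:ratio} and dominated convergence, every pointwise limit point $\kappa$ satisfies
\begin{equation}\label{kappa}
\E_\bz\kappa(\bZ_1)=\rho\kappa(\bz),\qquad\bz\in\mathbb Z_+^p .
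\end{equation}

Let $h$ be a pointwise limit of $\kappa(t\,\cdot)/\kappa(t\one)$ along a sequence $t\to\infty$. Start the process from $\lfloor t\by\rfloor$. Given $\bF_1$, the law of large numbers shows that $\bZ_1/t\to\by\bM_1$ in probability, and $Z_1^j=0$ whenever $(\by\bM_1)^j=0$. By \eqref{star}, $\kappa(\bZ_1)/\kappa(t\one)$ tends to $h(\by\bM_1)$ in probability and is at most $1+|\bZ_1|/t$. The laws of $|\bZ_1|/|\bz|$ under $\PP_\bz$ are uniformly integrable, since each is the law of an average of variables having one of $p$ integrable distributions. So \eqref{kappa} gives $\E h(\by\bM)=\rho h(\by)$.

Lemma~\ref{L:liouville} concerns only the law of $\bM$, and the transpose of $\bM$ satisfies A1, A3 and A4 with the same $\lambda(\cdot)$. Hence $h=r_\alpha^*$, the function of Lemma~\ref{L:mom} for the transpose. As in Lemma~\ref{L:rv}, we conclude that
\begin{equation}\label{kappa-rv}
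\kappa(\by)\sim r_\alpha^*(\by)\,\ell(|\by|),\qquad|\by|\to\infty,
\end{equation}
with $\ell$ slowly varying at infinity. By \eqref{star}, $\kappa$ is positive off the origin.

Now let $\kappa',\kappa''$ be two limit points. Their sum $\kappa$ also satisfies \eqref{kappa} and \eqref{kappa-rv}. Let $\{\xi_k\}$ be the chain on $\mathbb Z_+^p\setminus\{\zero\}$ with transition probabilities $\PP_\bz(\bZ_1=\by)\kappa(\by)/(\rho\kappa(\bz))$. Put $V(\bz):=C(\bz,\bv)/\kappa(\bz)$, with $C$ so large that $V\ge1$. Then $\E_\bz V(\xi_1)=(\lambda/\rho)V(\bz)$, and $\lambda/\rho>1$. The function $V(\bz)$ is comparable to $|\bz|^{1-\alpha}/\ell(|\bz|)$. By Potter's bound, for large $K$,
\[
\E_\bz\Big[\frac{V(\xi_1)}{V(\bz)};V(\xi_1)>KV(\bz)\Big]\le C\,\E_\bz\Big[\frac{|\bZ_1|}{|\bz|};|\bZ_1|>cK|\bz|\Big],
\]
which tends to zero as $K\to\infty$, uniformly in $\bz$. Potter's bound also shows that $|\by|$ and $|\bz|$ are large and comparable whenever $V(\by)$ and $V(\bz)$ are. By \eqref{kappa-rv}, Lemma~\ref{L:harm} applies to $R:=\kappa'/\kappa$. So $\kappa'$ and $\kappa''$ are proportional on $\mathbb Z_+^p$, and the normalisation makes them equal there. Thus $\kappa_n(\bz)$ converges to a positive limit for every $\bz\ne\zero$. Theorem~\ref{T2} is proved.

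\subsection{Comments on the conditions}\label{S:cond}

\textit{Condition A3.} Suppose that $\bL_n\ne0$ a.s.\ for all $n$, and let $\gamma:=\inf_nn^{-1}\E\log\|\bL_n\|$ be the upper Lyapunov exponent. Letting $\theta\to0$ in \eqref{mom} gives $\Lambda(0+)=0$. Since $\theta\gamma\le\Lambda(\theta)\le n^{-1}\log\E\|\bL_n\|^\theta$ for every $n$, we have $\Lambda'(0+)=\gamma$.

\textit{The hypotheses of \cite{VW}.} They make $\bM$ positive and integrable, so A1 holds. By H4, $T>0$ a.s., so a particle can have two children. Both can have a child of type $1$, which gives A2. Jensen's inequality for the size-biased offspring law yields
\[
\E_{\be_i}\big[|\bZ_1|\log^+|\bZ_1|\big]\le C\,\E\big[\|\bM\|\log(1+CT\|\bM\|)\big]<\infty,
\]
so \eqref{crit} holds.

\textit{H2 and H3 imply A4 for $p\ge2$.} This is a standard cross-ratio argument, cf.\ \cite{GU}. Condition H2 says that no proper finite union of subspaces is invariant under the support of $\bM$. By H3, the non-zero products $\ba$ are positive, and their normalised right and left Perron vectors $\bx_\ba,\by_\ba$ stay in a compact subset of the open cone. Let $\mathcal L$ and $\mathcal L^*$ be the closures of these two sets of vectors. Considering $\bb\ba^n$ and $\ba^n\bb$, we see that they are projectively invariant under the left and the right action of the support, respectively.

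Suppose that A4 fails. Then $\varrho(\ba^n\bb^n)/(\varrho(\ba)\varrho(\bb))^n\in e^{d\mathbb Z}$. Letting $n\to\infty$, we get
\[
\frac{(\by,\bx')(\by',\bx)}{(\by,\bx)(\by',\bx')}\in e^{d\mathbb Z}
\]
for $\bx=\bx_\ba$, $\by=\by_\ba$, $\bx'=\bx_\bb$, $\by'=\by_\bb$. The Perron vectors of $\ba^n\bb^n$ tend to $\bx_\ba$ and $\by_\bb$, so this extends to all $\bx,\bx'\in\mathcal L$ and $\by,\by'\in\mathcal L^*$. If $\bx'$ is close to $\bx$, the ratio equals $1$ for all $\by,\by'$, and so $\bx'-s\bx$ is orthogonal to $\mathcal L^*$ for some $s$. The orthogonal complement of $\mathcal L^*$ is invariant, hence trivial, and therefore $\bx'=\bx$. Thus $\mathcal L$ is finite and spans an invariant finite union of lines, contrary to H2.

\textit{Condition A4 cannot be omitted.} Take a one-type process satisfying the assumptions of Theorem~\ref{T2} with $\alpha<1$, and let $X_n$, $q_n$ and $\kappa$ refer to it. Give its particles two types. In each generation one fair coin decides whether all children keep the type of their parent or all change it. The resulting process satisfies A1--A3. Started from $\be_1$, it never contains both types. Started from $\be_1+\be_2$, it contains both types at time $n$ with probability $\E X_n^2$. If this were $o(q_n)$, we would have $\kappa(z)=z$, and \eqref{kappa} would give $\lambda=\rho$, which is false. So statement (b) fails for the two-type process.

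\end{document}
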